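# Stability of Minkowski space in harmonic gauge from two energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lindblad–Rodnianski theorem on the global stability of Minkowski space for the Einstein–scalar field equations. We choose an unknown that is exactly divergence free. The weak null structure then follows from Lorentz covariance, without computing the nonlinearity. One energy identity, used twice, closes the argument. No estimate along characteristics and no induction on the order of the energies is needed. The inequality behind the energy estimate also gives geodesic completeness.

## 1. Introduction

### The theorem

We study the system $\operatorname{Ric}(g)=d\psi\otimes d\psi$, $\Box_g\psi=0$. Let $m=\operatorname{diag}(-1,1,1,1)$, and fix $\gamma>0$. On $[0,\infty)\times\mathbb R^3$ put
$$r=|x|,\quad \omega=x/r,\quad q=r-t,\quad \rho=1+|q|,\quad \tau=1+t+r,$$
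$$w=(1+\max(q,0))^{1+2\gamma},\qquad \|\phi\|=\|w^{1/2}\phi(t,\cdot)\|_{L^2(\mathbb R^3)}.$$
The letter $Z$ denotes any of the vector fields
$$\partial_\alpha,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad \Omega_{0i}=t\partial_i+x_i\partial_t,\qquad S=t\partial_t+r\partial_r,$$
and $Z^I$ is a product of $|I|$ of them. Fix a smooth $\chi$ with $\chi(s)=0$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge\frac34$. Set
$$h^0_{\mu\nu}=\chi(r/t)\chi(r)\frac Mr\delta_{\mu\nu}.$$

**Theorem.** *Let $N\ge5$ and $\gamma>0$. There are $\varepsilon_0,C>0$, depending only on $N,\gamma,\chi$, with the following property. Let $(g_0,k_0,\psi_0,\psi_1)$ be smooth data on $\mathbb R^3$ satisfying the constraint equations. Write $g_0=(1+\chi(r)M/r)\delta_{ij}+h^1_0$. Assume that $h_0^1,\psi_0\to0$ at infinity and*
$$|M|+\sum_{j\le N}\big\|(1+r)^{\frac12+\gamma+j}\nabla^j(\nabla h^1_0,k_0,\nabla\psi_0,\psi_1)\big\|_{L^2}\le\varepsilon\le\varepsilon_0. \tag{1}$$
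*Then the data have a smooth, future causally geodesically complete development $(g,\psi)$ on $[0,\infty)\times\mathbb R^3$, in harmonic coordinates. With*
$$h^1=g-m-h^0,\qquad \Lambda(t)=(1+t)^{C|M|}\big(1+\varepsilon\log(1+t)\big),$$
*it satisfies:*

- **(a)** $\|\partial Z^I(h^1,\psi)\|\le C\varepsilon\Lambda$ *for* $|I|\le N$;
- **(b)** $|\partial Z^I(h^1,\psi)|\le C\varepsilon\Lambda\,\tau^{-1}(\rho w)^{-1/2}$ *for* $|I|\le N-2$;
- **(c)** $|Z^I(h^1,\psi)|\le C\varepsilon\Lambda\,\tau^{-1}\rho^{-\gamma}$ *for* $r\ge t$, $|I|\le N-2$;
- **(d)** $|Z^I(h^1,\psi)|\le C\varepsilon\Lambda^3\tau^{-1}$ *for* $r\le t$, $|I|\le N-3$.

Since $\Lambda\le(1+t)^{(C+1)\varepsilon}$, this contains Theorem 1.1 of Lindblad–Rodnianski [LR], which has $N\ge6$ and the loss $(1+t)^{C\varepsilon}$. Their condition $\gamma>\gamma_0(\varepsilon_0)$ is expressed here by letting $\varepsilon_0$ depend on $\gamma$. As in their proof, the constants depend on $\gamma$.

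### Previous work

Christodoulou and Klainerman [CK] proved stability in vacuum. The harmonic gauge proof is due to Lindblad and Rodnianski [LR0, LR]. Lindblad [Li] and Lindblad–Taylor [LT] simplified its commutator estimates by using Lie derivatives. Other proofs in harmonic or generalized harmonic gauge, with further results, include [HV, Ke, IP, KL, HSW].

Bieri [Bi] and Shen [Sh] treat more slowly decaying vacuum data. Luk, Oh and Warnick [LOW] recently gave a streamlined proof for slowly decaying vacuum data. They work in Newman–Unti gauge, assume 30 derivatives, and combine $r^p$ estimates for a Teukolsky equation with transport and elliptic estimates. We do not treat these weaker decay classes.

### What is new

The contribution is the proof. It rests on three points.

1. We use the densitized inverse metric and subtract a mass term that is *exactly* divergence free. The gauge condition is then linear and holds without error at every order of differentiation. All we need to know about the quadratic terms is that they are tensor contractions.
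2. Besides the full energy, we estimate the energy of the angular components and $\psi$, at the same order and with a slightly weaker weight. The two estimates form a triangular system. They replace all the sharp pointwise estimates of [LR].
3. The inequality that drives both estimates also controls the momentum of a causal geodesic.

The comparison with [LR], in its arXiv numbering, is as follows.

| In [LR] | Here |
|---|---|
| Explicit quadratic terms and their null decomposition (§§3, 4, 9.1) | Inspection of two indices |
| Commutator and gauge hierarchies (§§5, 8, 11.3, Appendices A, D) | Identity (8), Lemmas 2 and 3 |
| Estimates along characteristics, sharp decay, induction on pointwise bounds (§§7, 10) | Not needed |
| Induction on the order of the energies (§11) | Two uses of Gronwall's inequality |
| Hörmander's $L^1$–$L^\infty$ estimate (Appendix E) | Kirchhoff's formula |
| Completeness, referred to [LR0] | Proved in §8 |

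Several ingredients are borrowed. The densitized metric is the Landau–Lifshitz variable [LL]. The ghost weight is Alinhac's [Al]. The weight $w$, the subtraction of the mass, and the combination of Hardy's inequality with the gauge condition come from [LR]. Lie derivatives are used as in [Li, LT]. Separate energy estimates for the better components appear in various forms in [HY, HV, Ke, HSW, Gh]. The radial majorization in §7 goes back to John [Jo].

We quote only classical results: local existence (stated in §4), Sobolev embedding and product estimates, Kirchhoff's formula, and the Klainerman–Sobolev inequality [Kl; Hö, §6.5]
$$\tau\rho^{1/2}|\phi(t,x)|\lesssim\sum_{|I|\le2}\|Z^I\phi(t,\cdot)\|_{L^2}. \tag{2}$$
Constants $C$ and implicit constants depend only on $N,\gamma,\chi$. Pointwise norms are Euclidean norms of Cartesian components.

## 2. The unknown

### The equations

Put
$$\mathfrak g^{\mu\nu}=\sqrt{|\det g|}\,g^{\mu\nu}=m^{\mu\nu}+H^{\mu\nu},\qquad \widetilde\Box=\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta,\qquad \Box=m^{\alpha\beta}\partial_\alpha\partial_\beta.$$
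For small $H$ we have $g=m+\Phi(H)$, where $\Phi$ is a local diffeomorphism and
$$\Phi(H)_{\mu\nu}=-H_{\mu\nu}+\tfrac12m_{\mu\nu}\operatorname{tr}H+O(|H|^2). \tag{3}$$
Indices are moved with $m$. The coordinates are harmonic exactly when $\partial_\mu H^{\mu\nu}=0$.

In harmonic coordinates, $\operatorname{Ric}_{\mu\nu}+\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$ is a linear combination of contractions of $g^{-1}\otimes g^{-1}\otimes\partial g\otimes\partial g$. Also
$$\partial\mathfrak g^{\mu\nu}=\sqrt{|\det g|}\,\big(\tfrac12g^{\mu\nu}g^{\alpha\beta}-g^{\mu\alpha}g^{\nu\beta}\big)\partial g_{\alpha\beta}.$$
Differentiating once more, we find that $U=(H,\psi)$ solves
$$\widetilde\Box U=F(H)(\partial U,\partial U),$$
where $F(H)$ is a symmetric bilinear map depending smoothly on $H$. We use only the following property of $Q=F(0)$, which is immediate from this derivation.

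> The scalar component of $Q$ vanishes. Its tensor component is a linear combination of *monomials*: expressions with two free indices, formed from $\partial H\otimes\partial H$ or $\partial\psi\otimes\partial\psi$ by tensoring with $m$, $m^{-1}$ and contracting.

### The mass

Let $\zeta=\chi(r/(1+t))$ and $\varphi=-Mr\zeta$. Define
$$\mathring H^{00}=\Delta\varphi,\qquad \mathring H^{0i}=-\partial_i\partial_t\varphi,\qquad \mathring H^{ij}=\delta^{ij}\partial_t^2\varphi.$$
Then $\partial_\mu\mathring H^{\mu\nu}=0$ identically. Homogeneity in $(1+t,x)$ gives
$$|\partial^kZ^I\mathring H|\lesssim|M|\tau^{-1-k}. \tag{4}$$
The tensor $h^0$ satisfies the same bounds. In the region
$$\mathcal X=\{r>\tfrac34(1+t)\},$$
the only nonzero component of $\mathring H$ is $\mathring H^{00}=-2M/r$. So in $\mathcal X$ we have $\Box\mathring H=0$, and the linear part of $\Phi(\mathring H)$ equals $h^0$. Put
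$$f=|M|\tau^{-3}\mathbf 1_{r\le1+t}+M^2\tau^{-4},\qquad e=\Phi(\mathring H)-h^0.$$
It follows that
$$|Z^I\Box\mathring H|\lesssim f,\qquad |\partial^kZ^Ie|\lesssim\tau^{2-k}f,\qquad h^1=\Phi(H)-\Phi(\mathring H)+e. \tag{5}$$

Our unknown is
$$u=(V,\psi),\qquad V=H-\mathring H.$$
With $\mathring U=(\mathring H,0)$, it solves
$$\widetilde\Box u=Q(\partial u,\partial u)+\mathcal C,\qquad \partial_\mu V^{\mu\nu}=0, \tag{6}$$
where
$$\mathcal C=[F(H)-F(0)](\partial u,\partial u)+F(H)(2\partial u+\partial\mathring U,\partial\mathring U)-\widetilde\Box\mathring U.$$

### Derivatives

Write $u_I=(V_I,\psi_I)=\mathcal L_Z^Iu$ for iterated Lie derivatives. Each $Z$ is affine. Hence $\mathcal L_Z$ commutes with the flat connection $\partial$, and it differs from the componentwise derivative $Z$ by a constant matrix. Consequently:

- $\partial_\mu V_I^{\mu\nu}=0$;
- after summing over $|I|\le k$, the quantities $|u_I|$ and $|Z^Iu|$ are comparable, as are $|\partial u_I|$, $|\partial Z^Iu|$ and $|Z^I\partial u|$.

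Let $\ell=dq=(-1,\omega)$ and $\bar\partial_\alpha=\partial_\alpha+\ell_\alpha\partial_t$. Thus $\bar\partial_0=0$ and $\omega^i\bar\partial_i=\partial_t+\partial_r$. The identities
$$(t+r)\bar\partial_i=\omega_iS+\Omega_{0i}+\omega^j\Omega_{ji},\qquad (t^2-r^2)\partial_r=t\omega^i\Omega_{0i}-rS$$
give
$$\rho|\partial\phi|+\tau|\bar\partial\phi|\lesssim\sum_Z|Z\phi|. \tag{7}$$
Write $(\ell V)^\nu=\ell_\mu V^{\mu\nu}$. The divergence condition reads
$$\partial_t(\ell V_I)^\nu=\bar\partial_\mu V_I^{\mu\nu},\qquad\text{so}\qquad |\partial_t(\ell V_I)|+|\partial_r(\ell V_I)|\lesssim|\bar\partial V_I|. \tag{8}$$

Let $\pi$ be the angular projection: $\pi_{ij}=\delta_{ij}-\omega_i\omega_j$ and $\pi_{0\mu}=0$. Define
$$\Pi(V,\psi)=\zeta\cdot(\pi V\pi,\psi).$$
This is a smooth symmetric matrix with $|\partial\Pi|\lesssim\tau^{-1}$. In $\mathcal X$ it depends only on $\omega$.

### The quantities to be estimated

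We use three pointwise quantities:
$$A_k=\sum_{|I|\le k}\big(|\partial u_I|+\rho^{-1}|u_I|\big),\qquad G_k=\sum_{|I|\le k}|\Pi\partial u_I|,$$
$$B_k=\sum_{|I|\le k}\big(|\bar\partial u_I|+\rho^{-1}|\ell V_I|\big)+(\rho/\tau)^{1/2}A_k.$$
Here $A$ measures everything, $G$ measures the radiating components, and $B$ collects the terms with better decay. Clearly $B_k,G_k\lesssim A_k$. Outside $\mathcal X$ we have $\rho\ge\tau/7$, so
$$A_k\lesssim B_k\quad\text{outside }\mathcal X. \tag{9}$$

Fix
$$\sigma=\min(\gamma/2,1/4),\qquad \delta=\sigma/5,\qquad n=N-3.$$
Since $N\ge5$, we have $n\ge\lfloor N/2\rfloor\ge2$. The norms we estimate are
$$E=\|A_N\|,\qquad R=\|\rho^{-\sigma}G_N\|,\qquad D=\sum_{|I|\le N}\|\rho^{-\frac12-\delta}\bar\partial u_I\|.$$

## 3. Inequalities at a fixed time

**Lemma 1 (Hardy).** *Let $0\le s\le\sigma$. If $\phi$ is $C^1$ along rays from the origin and tends to $0$ along almost every ray, then*
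$$\|\rho^{-1-s}\phi\|\lesssim\|\rho^{-s}\partial_r\phi\|.$$

*Proof.* Work on one ray. Replacing $\phi$ by $\int_r^\infty\mathbf 1_{[0,L]}|\partial_r\phi|$ and letting $L\to\infty$, we may assume that $\phi$ vanishes for large $r$. The function $\lambda=w\rho^{-1-2s}$ equals $\rho^{2\gamma-2s}$ for $q>0$ and $\rho^{-1-2s}$ for $q<0$. In both regions $\partial_r(r^2\lambda)\gtrsim r^2\lambda/\rho$. Therefore
$$\int\frac\lambda\rho\,\phi^2r^2\,dr\lesssim\int\phi^2\,\partial_r(r^2\lambda)\,dr\le2\int\lambda|\phi||\partial_r\phi|\,r^2dr.$$
Apply Cauchy–Schwarz and integrate in $\omega$. ∎

If $E<\infty$, each $u_I$ with $|I|\le N$ tends to $0$ along almost every ray. Hence $E\approx\sum_{|I|\le N}\|\partial u_I\|$.

**Lemma 2.** *If $E(t)<\infty$, then at time $t$:*

1. $A_{N-2}\lesssim E\,\tau^{-1}(\rho w)^{-1/2}$;
2. $B_n\lesssim E\,\tau^{-1-\sigma}$;
3. $\rho^\sigma G_n\lesssim R\,\tau^{-1}$ *in* $\mathcal X$;
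4. $(1+t)^{-1}\|\rho^{-\sigma}B_N\|\lesssim b(t)$, *where*
$$b(t)=(1+t)^{-1-\sigma}E+(1+t)^{-\frac12-\sigma+\delta}D.$$

*Proof.* For $0\le s\le\sigma$ we have, since $s<\gamma$,
$$\int_r^\infty\tau^{-1-s}\rho^{s-\frac12}w^{-\frac12}\,dr'\lesssim\tau^{-1-s}\rho^{s+\frac12}w^{-\frac12}. \tag{10}$$

*Part 1.* Choose a smooth $\tilde w(q)\approx w$ that equals $1$ for $q\le1$ and $q^{1+2\gamma}$ for $q\ge2$. We have $Sq=q$, $\Omega_{0i}q=-\omega_iq$, $\Omega_{ij}q=0$, and $|Z^J\omega|\lesssim1$ for $q\ge1$. Hence $|Z^J\tilde w^{1/2}|\lesssim\tilde w^{1/2}$. Applying (2) to $\tilde w^{1/2}\partial u_I$ bounds $\partial u_I$. Integrating from $r=\infty$ and using (10) with $s=0$ bounds $u_I$.

*Part 2.* For $|I|\le n$, inequality (7) and part 1 give
$$|\bar\partial u_I|+(\rho/\tau)^{1/2}A_n\lesssim(\rho/\tau)^\sigma A_{N-2}\lesssim E\,\tau^{-1-\sigma}\rho^{\sigma-\frac12}w^{-\frac12}.$$
By (8) and (10), $\rho^{-1}|\ell V_I|$ obeys the same bound.

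*Part 3.* The operator $\Pi$ commutes with the Lie derivatives $\mathcal L_{\Omega_{ij}}$. So $\Omega_{ij}(\Pi\partial u_I)$ is a constant linear combination of components of $\Pi\partial u_J$ with $|J|\le|I|+1$.

We claim that in $\mathcal X$ also
$$\rho|\partial_r(\Pi\partial u_I)|\lesssim G_{|I|+1}.$$
Here $\partial_r\Pi=0$, so the claim is clear for $|q|\le1$. For $|q|\ge1$, apply $(t^2-r^2)\partial_r=t\omega^i\Omega_{0i}-rS$ to $\partial u_I$, and replace each $Z$ by $\mathcal L_Z$. The resulting matrix terms acting on the derivative index commute with $\Pi$, and so do those coming from $S$. The remaining ones act on an upper index of $V_I$ by the matrix $\omega^i\partial_\alpha\Omega_{0i}^\mu$. Its range is spanned by $\partial_t$ and $\partial_r$, which $\pi$ annihilates. This proves the claim.

Now use Sobolev's inequality on $S^2$, with two rotations, and on the interval $[r,r+\rho/2]$, with one radial derivative. This shell lies in $\mathcal X$. On it the radius is $\gtrsim\tau$, and $\rho$ changes by at most a factor of $2$. We obtain
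$$G_n^2(t,x)\lesssim\rho^{-1}\int_r^{r+\rho/2}\!\!\int_{S^2}G_N^2\,d\omega\,dr'\lesssim\tau^{-2}\rho^{2\sigma-1}R^2.$$
This suffices because $4\sigma\le1$.

*Part 4.* Lemma 1 and (8) give $\|\rho^{-1-\sigma}\ell V_I\|\lesssim\|\rho^{-\sigma}\bar\partial u_I\|$. Considering $\rho\ge1+t$ and $\rho\le1+t$ separately, we have
$$\rho^{-\sigma}\le(1+t)^{-\sigma}+(1+t)^{\frac12-\sigma+\delta}\rho^{-\frac12-\delta}.$$
Thus $\|\rho^{-\sigma}\bar\partial u_I\|\lesssim(1+t)b$. For the last term of $B_N$, use $\rho^{-\sigma}(\rho/\tau)^{1/2}\le(1+t)^{-\sigma}$. ∎

## 4. Data, local existence and the bootstrap assumption

### The source $f$

If $\gamma\ge1$, the constraints force $M=0$. Indeed, by (1), Lemma 1 and Sobolev's inequality, the Hamiltonian constraint
$$\operatorname{Scal}(g_0)=|k_0|^2-(\operatorname{tr}k_0)^2+|\nabla\psi_0|^2+\psi_1^2$$
then implies $r^{5/2}\operatorname{Scal}\big((1+M/r)\delta_{ij}\big)\in L^2(r>1)$. This scalar curvature is $\frac32M^2r^{-4}(1+M/r)^{-3}$, so $M=0$.

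Thus either $f=0$ or $\gamma<1$. In the second case $\|f\|\lesssim|M|(1+t)^{-3/2}+M^2(1+t)^{\gamma-2}$. In both cases, direct integration gives
$$\int_0^\infty\|f\|\,dt+\sup_t\|\tau f\|\lesssim\varepsilon. \tag{11}$$

### Initial values

As in [LR], at $t=0$ we set
$$g=m+h^0+h_0^1,\quad \partial_tg_{ij}=-2|g_{00}|^{1/2}(k_0)_{ij},\quad \psi=\psi_0,\quad \partial_t\psi=|g_{00}|^{1/2}\psi_1,$$
and we impose the gauge condition $\partial_tH^{0\nu}=-\partial_iH^{i\nu}$.

These conditions determine $\partial_tH$. Indeed, at $H=0$ formula (3) gives
$$\partial_tg_{ij}=-\partial_tH^{ij}+\tfrac12\delta_{ij}(\partial_tH^{kk}-\partial_tH^{00}),$$
which can be solved for $\partial_tH^{ij}$. So for small $H$, the tensor $\partial_tH$ is a smooth matrix function of $H$ applied to $(k_0,\partial_iH^{i\nu})$.

On bounded time intervals, (7) shows that $E(t)$ is equivalent to
$$\sum_{j\le N+1}\|(1+r)^{\gamma-\frac12+j}\partial^ju(t)\|_{L^2}. \tag{12}$$

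We check that $E(0)\lesssim\varepsilon$. Rescale each dyadic region $1+r\approx2^k$ to unit size. The weighted norms become $\ell^2$ sums, with weights $2^{k(1+\gamma)}$, of ordinary Sobolev norms, and equation (6) keeps its form. So the usual product and composition estimates apply uniformly in $k$.

- By (1), Lemma 1, (5) and (11), the functions $h_0^1$, $\psi_0$, $e$ and their spatial derivatives are $O(\varepsilon)$ with the weights of (12). The same then holds for $V=\Phi^{-1}(\Phi(\mathring H)+h_0^1-e)-\mathring H$.
- The description of $\partial_tH$ above bounds the terms with one time derivative, because $\mathring H^{i\nu}$ and $\partial_t\mathring H$ vanish for $r>\frac34$.
- Solving (6) for $\partial_t^2u$ and differentiating bounds the higher time derivatives in turn. The terms not containing $u$ contribute $O(\|\tau f\|)=O(\varepsilon)$.

### Local existence

We use the classical local theory ([CB]; see also [Ri] and [Hö, §6.4]) in the following form.

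> The data above launch a smooth solution of the Einstein–scalar field equations in harmonic coordinates on a slab $[0,T_*)\times\mathbb R^3$. The functions in (12) are continuous in $t$ with values in $L^2$. The solution extends past any finite time up to which (12) stays bounded and $|H|$ stays uniformly small.

The polynomial weights pass through the usual energy proof, because $|\nabla(1+r)^s|\le|s|(1+r)^s$ and (12) bounds $(1+r)^j\partial^ju$ pointwise for $j\le N-1$.

### The bootstrap assumption

Let $\varepsilon\le\eta\ll1$, and assume that on $[0,T]$
$$E(t)^2+\int_0^tD^2\le\eta^2(1+t)^{2\delta}. \tag{13}$$
No constant below depends on $\eta$ or $T$. Lemma 2, (4) and (8) give
$$\frac{|M|}\tau+\rho A_{N-2}+\sum_{|I|\le N-2}|Z^IH|\lesssim\eta\Big(\frac\rho\tau\Big)^{1/2},\qquad |\partial H|\lesssim\eta\rho^{-1-2\delta}, \tag{14}$$
$$\rho^{-1}|\ell H|+|\ell\,\partial_tH|\lesssim a(t):=\frac{|M|}{1+t}+\frac{\eta}{(1+t)^{1+4\delta}}. \tag{15}$$
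By Cauchy–Schwarz, the integral of $(1+t)^\delta b$ over $1+t\approx2^k$ is $O(\eta2^{k(3\delta-\sigma)})$. Hence
$$\int_0^T(E+|M|)\,b\,dt\lesssim\eta^2. \tag{16}$$

## 5. The commuted equation

Put
$$\mathcal N=A_{N-2}B_N+B_nA_N+|M|\tau^{-2}A_N+f.$$
Parts 1, 2 and 4 of Lemma 2 give $\|\mathcal N\|\lesssim(E+|M|)b+\|f\|$. By (11) and (16), this error is integrable in time:
$$\int_0^T\|\mathcal N\|\,dt\lesssim\varepsilon+\eta^2. \tag{17}$$

**Lemma 3.** *For $|I|\le N$,*
$$|\Pi\widetilde\Box u_I|\lesssim|M|\tau^{-1}G_N+\mathcal N,$$
$$|\widetilde\Box u_I|\lesssim|M|\tau^{-1}A_N+\mathcal N+\mathbf 1_{\mathcal X}\,G_nG_N.$$

*Proof.* First observe that
$$B_jA_k\le\mathcal N\quad\text{if } j,k\le N\text{ and } j+k\le N+1. \tag{18}$$
Indeed, either $k\le N-2$ or $j\le2\le n$.

We have $\mathcal L_Zm=c_Zm$, where $c_S=2$ and $c_Z=0$ otherwise. Hence $\Box\mathcal L_Z=(\mathcal L_Z+c_Z)\Box$. Apply the operators $\mathcal L_Z+c_Z$ successively to (6). Lie derivatives commute with $\partial$ and with contractions. So $\widetilde\Box u_I$ is a constant linear combination of terms
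$$(\mathcal L_Z^J\mathring H)^{\alpha\beta}\partial_\alpha\partial_\beta u_K,\qquad V_J^{\alpha\beta}\partial_\alpha\partial_\beta u_K,\qquad Q'(\partial u_J,\partial u_K),\qquad \mathcal L_Z^J\mathcal C. \tag{19}$$
Here $Q'$ is a monomial of $Q$, and the orders $j=|J|$, $k=|K|$ satisfy $j+k\le|I|$. In the first two terms, $k<|I|$.

*The mass term.* Each $\partial_\beta u_K$ is itself some $u_{K'}$ with $|K'|\le N$. By (4), the first term is $O(|M|\tau^{-1}A_N)$, and its image under $\Pi$ is $O(|M|\tau^{-1}G_N)$.

*The quasilinear term.* Write $\partial_\alpha=\bar\partial_\alpha-\ell_\alpha\partial_t$. By (7) and (18),
$$|V_J^{\alpha\beta}\partial_\alpha\partial_\beta u_K|\lesssim\big(\tau^{-1}|V_J|+\rho^{-1}|\ell V_J|\big)A_{k+1}\lesssim B_jA_{k+1}\le\mathcal N.$$

*The quadratic term.* By (18), we may discard errors of size $B_jA_k+A_jB_k$. By (9), we may therefore work in $\mathcal X$. Up to such errors, the term equals
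$$Q'(\ell\otimes\partial_tu_J,\ \ell\otimes\partial_tu_K).$$
Consider the indices of the two factors $\ell$. If they are contracted with each other, the term vanishes. If one of them is contracted with an index of $\partial_tV_J$ or $\partial_tV_K$, the term is an error by (8).

Otherwise both indices are free. The term is then $\ell^\mu\ell^\nu$ times one of
$$\partial_tV_J^{\alpha\beta}\,\partial_t(V_K)_{\alpha\beta},\qquad \operatorname{tr}\partial_tV_J\,\operatorname{tr}\partial_tV_K,\qquad \partial_t\psi_J\,\partial_t\psi_K.$$
It is annihilated by $\Pi$, because $\pi$ annihilates $\ell^\mu=(1,\omega)$. Moreover, with $\underline\ell=(-1,-\omega)$,
$$m_{\alpha\beta}=\pi_{\alpha\beta}-\tfrac12(\ell_\alpha\underline\ell_\beta+\underline\ell_\alpha\ell_\beta).$$
By (8) again, we may replace $m$ by $\pi$ in these contractions. What remains is $O(G_jG_k)$, and $G_jG_k\le G_nG_N$.

*The remainder.* In any product, at most one factor carries more than $n$ vector fields. The chain rule and (14) therefore give
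$$|Z^J(F(H)-F(0))|+|Z^JH|\lesssim|M|\tau^{-1}+\rho A_j.$$
So $Z^J$ applied to the first term of $\mathcal C$ is bounded by a constant times $(|M|\tau^{-1}+\rho A_n)A_nA_j$. By (14), this is $O(B_nA_j)$. By (4), (5) and (14), the other two terms contribute $O(|M|\tau^{-2}A_j+f)$. Thus
$$|\mathcal L_Z^J\mathcal C|\lesssim(B_n+|M|\tau^{-2})A_j+f\le\mathcal N. \tag{20}$$
This completes the proof. ∎

## 6. The two energy estimates

### A pointwise inequality

For a covector $p$, put
$$\bar p=p+p_0\ell,\qquad P^\alpha(p)=-2p_0\,\mathfrak g^{\alpha\beta}p_\beta+\delta_0^\alpha\,\mathfrak g(p,p).$$
Then $\bar p_0=0$ and $P^0(p)=-\mathfrak g^{00}p_0^2+\mathfrak g^{ij}p_ip_j\approx|p|^2$. Let
$$\theta(q)=1+\int_{-\infty}^q(1+|s|)^{-1-2\delta}ds\approx1.$$
Let $W(q)$ be one of the three weights $\theta$, $\theta w$, $\theta w\rho^{-2\sigma}$. Since $w$ and $w\rho^{-2\sigma}$ are nondecreasing in $q$, each satisfies
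$$\rho^{-1-2\delta}W\lesssim W'\lesssim\rho^{-1}W.$$

**Lemma 4.** *For small $\eta$,*
$$W'\ell_\alpha P^\alpha(p)+W(\partial_tH)(p,p)\le-\tfrac12W'|\bar p|^2+Ca(t)W|p|^2.$$

*Proof.* Since $\ell_0=-1$ and $m^{\alpha\beta}\ell_\alpha\ell_\beta=0$,
$$\ell_\alpha P^\alpha(p)=-2p_0\,\mathfrak g(\ell,p)-\mathfrak g(p,p)=-\mathfrak g(\bar p,\bar p)+p_0^2H(\ell,\ell).$$
Since $\bar p_0=0$ and $H$ is small, $\mathfrak g(\bar p,\bar p)\ge\frac34|\bar p|^2$. Substituting $p=\bar p-p_0\ell$ gives
$$|(\partial_tH)(p,p)|\lesssim|\partial H||\bar p|^2+|\ell\,\partial_tH||p|^2.$$
By (14), $W|\partial H|\lesssim\eta W'$. The remaining terms are bounded by (15). ∎

Because $\partial_\alpha\mathfrak g^{\alpha\beta}=0$, every function $\phi$ satisfies
$$\partial_\alpha P^\alpha(\partial\phi)=-2\,\partial_t\phi\,\widetilde\Box\phi+(\partial_tH)(\partial\phi,\partial\phi). \tag{21}$$
For vector-valued $\phi$ or $p$, we sum over components. We will integrate $\partial_\alpha(WP^\alpha)$ over slabs. There is no flux at spatial infinity, since $WP^\alpha$ is integrable on each slab.

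We use Gronwall's inequality in the following form. If $y,c_1,c_2\ge0$ and $y'\lesssim ay+c_1+c_2\sqrt y$, then
$$\sqrt{y(t)}\lesssim(1+t)^{C|M|}\Big[\Big(y(0)+\int_0^tc_1\Big)^{1/2}+\int_0^tc_2\Big]. \tag{22}$$
Here we used $\exp(C\int_0^ta)\lesssim(1+t)^{C|M|}$.

### First estimate: the radiating components

Take $W=\theta w\rho^{-2\sigma}$ and $p=\Pi\partial u_I$. Identity (21) acquires the terms in which a derivative falls on $\Pi$:
$$\partial_\alpha P^\alpha(p)=-2\langle p_0,\Pi\widetilde\Box u_I\rangle+(\partial_tH)(p,p)+\mathcal E,$$
$$\mathcal E=-2\mathfrak g^{\alpha\beta}\langle\partial_\beta u_I,\partial_\alpha(\Pi^2)\partial_tu_I\rangle+\mathfrak g^{\alpha\beta}\langle\partial_\alpha u_I,\partial_t(\Pi^2)\partial_\beta u_I\rangle.$$

We claim that $|\mathcal E|\lesssim\tau^{-1}A_NB_N$. Outside $\mathcal X$ this follows from (9). In $\mathcal X$ we have $\partial_t\Pi=\partial_r\Pi=0$. So the second term vanishes, and in the $m^{\alpha\beta}$ part of the first term we may replace $\partial_\beta$ by $\bar\partial_\beta$. For the $H^{\alpha\beta}$ part, (14) gives $|H|A_N\lesssim B_N$. This proves the claim.

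Part 4 of Lemma 2 now gives $\int W|\mathcal E|\,dx\lesssim bE$. This is the reason for the factor $\rho^{-2\sigma}$ in the weight.

Let
$$y=\sum_{|I|\le N}\int WP^0(\Pi\partial u_I)\,dx\approx R^2.$$
Lemmas 3 and 4 give
$$y'\lesssim ay+bE+\|\mathcal N\|\sqrt y.$$
By (16), (17) and (22),
$$R(t)\lesssim\eta(1+t)^{C|M|}. \tag{23}$$

### Second estimate: all components

Take $W=\theta w$ and $p=\partial u_I$, so that $\bar p=\bar\partial u_I$. Let
$$y=\sum_{|I|\le N}\Big(\int WP^0(\partial u_I)\,dx+\frac12\int_0^t\!\!\int W'|\bar\partial u_I|^2\,dx\,ds\Big)\gtrsim E^2+\int_0^tD^2.$$
Part 3 of Lemma 2 gives $\|\mathbf 1_{\mathcal X}G_nG_N\|\lesssim R^2/(1+t)$. So (21) and Lemmas 3 and 4 give
$$y'\lesssim ay+\Big(\|\mathcal N\|+\frac{R^2}{1+t}\Big)\sqrt y.$$
By (17), (22) and (23), there is $C_0\ge1$, independent of $\eta$ and $T$, such that
$$\Big(E(t)^2+\int_0^tD^2\Big)^{1/2}\le C_0(1+t)^{C_0|M|}\big(\varepsilon+\eta^2+\eta^2\log(1+t)\big). \tag{24}$$

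### Closing the bootstrap

Enlarge $C_0$ so that $E(0)\le C_0\varepsilon$, and take $\eta=4C_0\varepsilon$. For small $\varepsilon$, the right side of (24) is at most
$$2C_0\varepsilon(1+t)^{(C_0+8C_0^2)\varepsilon}\le\tfrac12\eta(1+t)^\delta.$$
This strictly improves (13). By continuity, (13) holds as long as the solution exists. By (14) and the local theory, the solution is global. Finally, (24) gives
$$E(t)\lesssim\varepsilon\Lambda(t)\qquad\text{for all }t\ge0. \tag{25}$$

## 7. Proof of (a)–(d)

By (5), (14) and the chain rule, for $|I|\le N$,
$$|Z^I(h^1,\psi)|\lesssim\sum_{|J|\le|I|}|u_J|+\tau^2f,\qquad |\partial Z^I(h^1,\psi)|\lesssim A_{|I|}+\tau f.$$
Since $\gamma<1$ unless $f=0$, we have $\tau^2f\lesssim\varepsilon\tau^{-1}(1+\max(q,0))^{-\gamma}$. Therefore (a), (b) and (c) follow from (11), (25) and part 1 of Lemma 2.

For (d), it remains to prove
$$|u_I(t,x)|\lesssim\varepsilon\Lambda^3/t\qquad\text{for }|I|\le n,\quad 0<r\le t,\quad t\ge1.$$
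The case $t\le1$ follows from Lemma 2, and the case $r=0$ follows by continuity. Below, $\Lambda=\Lambda(t)$.

Use (19) and (20), and move $H^{\alpha\beta}\partial_\alpha\partial_\beta u_I$ to the right side. Since $|\partial^2u_K|\lesssim\rho^{-1}A_{N-2}$ for $|K|\le n$, we obtain everywhere
$$|\Box u_I|\lesssim\Big(A_{N-2}+\frac{|M|}{\rho\tau}\Big)^2+|M|\tau^{-3}\mathbf 1_{r\le1+t}. \tag{26}$$
Let $Y(s,z)$ be the supremum of the first term over the sphere of radius $z$ at time $s\le t$. Then
$$Y(s,z)\lesssim\frac{\varepsilon^2\Lambda^2}{(1+s+z)^2(1+|z-s|)},\qquad \int_0^\infty Y(s,z)\,z\,dz\lesssim\frac{\varepsilon^2\Lambda^2}{1+s}. \tag{27}$$
The first bound follows from part 1 of Lemma 2, and it gives the second on $z\le(1+s)/2$. On $z\ge(1+s)/2$, use Sobolev's inequality on spheres, which gives $\int Yz^2dz\lesssim E(s)^2+M^2$.

We now apply Kirchhoff's formula. The mean of a radial function $\phi(|x'|)$ over the sphere $|x'-x|=d$ is
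$$\frac1{2rd}\int_{|r-d|}^{r+d}\phi(z)\,z\,dz.$$
At time zero, $A_n\lesssim\varepsilon(1+z)^{-2-\gamma}$ at radius $z$. So the data contribute at most a constant times
$$\frac\varepsilon r\int_{t-r}^{t+r}(1+z)^{-1-\gamma}dz\lesssim\frac\varepsilon t.$$
The source contributes at most
$$\frac1{2r}\int_0^t\int_{|r-t+s|}^{r+t-s}\sup_{|x'|=z}|\Box u_I(s,x')|\;z\,dz\,ds.$$
On this domain, $v=s+z$ lies in $[t-r,t+r]$, and $z-s\ge r-t$.

For the second term of (26) we also have $z-s\le1$. So for fixed $v$, the variable $z$ ranges over an interval of length at most $1+t-r$. This term therefore contributes at most a constant times
$$|M|\,\frac{1+t-r}{2r}\int_{t-r}^{t+r}\frac{dv}{(1+v)^2}=\frac{|M|}{\tau}.$$

The term $Y$ contributes $O(\varepsilon^2\Lambda^2t^{-1}\log(1+t))$. For $r\ge t/2$, this follows from the second bound in (27). For $r\le t/2$ we have $v\approx t$, and it follows by integrating the first bound in $z$ at fixed $v$.

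Altogether,
$$|u_I|\lesssim\varepsilon t^{-1}\big(1+\varepsilon\Lambda^2\log(1+t)\big)\le\varepsilon\Lambda^3/t.$$
This proves (d).

## 8. Geodesic completeness

Let $x^\alpha(s)$ be an affinely parametrized, future directed causal geodesic, with momentum $p_\alpha=g_{\alpha\beta}\dot x^\beta$. Since $g$ is uniformly close to $m$, we have $-p_0\approx|p|\approx\dot t$.

Write $g^{-1}=\kappa\mathfrak g$ with $\kappa=|\det g|^{-1/2}$. Hamilton's equations give
$$\dot q=\kappa\,\mathfrak g(\ell,p),\qquad \dot p_0=-\tfrac12\big(\partial_t(\kappa\mathfrak g)\big)(p,p).$$
Hence, for almost every $s$,
$$\frac2\kappa\frac d{ds}(-\theta p_0)=\theta'\ell_\alpha P^\alpha(p)+\theta(\partial_tH)(p,p)+(\theta'+\theta\,\partial_t\log\kappa)\,\mathfrak g(p,p).$$
The axis causes no difficulty. The function $q(s)$ is locally Lipschitz, and the spatial velocity vanishes at almost every $s$ with $r(s)=0$. At such points the formula holds with any unit vector $\omega$, and Lemma 4 holds by continuity along the ray.

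By (14), $\theta|\partial_t\log\kappa|\le\theta'$. Since $\mathfrak g(p,p)\le0$, the last term is nonpositive. Lemma 4 with $W=\theta$ now gives
$$\frac d{dt}(-\theta p_0)\le Ca(t)(-\theta p_0).$$
Thus
$$\dot t\approx|p|\lesssim|p(0)|(1+t)^{C|M|}\le|p(0)|(1+t).$$
It follows that $t$, $x$ and $p$ stay bounded on bounded intervals of $s$. So the geodesic extends to all $s\ge0$. This completes the proof of the theorem. ∎
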